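# Anomaly-Induced Parity Violation: New Constraints on a GeV-Scale Gauge Boson Coupled to Baryon Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gauge boson $X$ coupled to baryon number has only vector couplings at tree level, so it appears to escape bounds from parity violation. We show that cancelling its electroweak anomaly gives it an axial coupling to the electron. We compute this coupling at two loops for any anomaly-cancelling sector that preserves electroweak symmetry and reaches the Standard Model only through its gauge fields. The coupling grows logarithmically with the scale $\Lambda$ of that sector, and it raises the weak charge of every nucleon by an amount proportional to $g_X^2/M_X^2$. For $\Lambda=1$ TeV, the cesium and proton weak charges require $M_X/g_X>45$ GeV at small kinetic mixing, and $M_X/g_X>30$ GeV for any allowed mixing. Neither bound depends on how $X$ decays. The first improves on the limits on $\alpha_X=g_X^2/4\pi$ from $Z$ and $\Upsilon$ decays by factors of about 19, 10 and 3 at $M_X=2$, 5 and 7 GeV.

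## 1 Introduction and summary of results

A light particle is hardest to exclude when it couples only to quarks. Its decays are then hidden under hadronic backgrounds, and precision measurements with leptons seem not to apply. The standard example is a gauge boson of baryon number, $B$.

*Baryonic gauge bosons*

Williams, Burgess, Maharana and Quevedo [1] constrained an abelian boson as a function of its mass $M_X$, gauge coupling $g_X$ and kinetic mixing $\chi$. They argued that the charge $X=B$, with its anomaly cancelled by the Green–Schwarz mechanism, is well motivated by proton stability. It is also the less constrained of their two benchmarks. They omitted atomic parity violation from their combined limits because it needs an axial electron coupling.

Stronger limits on $X=B$ are now known.

- Dror, Lasenby and Pospelov [2] showed that the anomaly enhances emission of the longitudinal mode. The resulting bounds from meson decays are very strong below about 1 GeV. At higher masses $X$ decays to hadrons, and $Z\to\gamma X$ gives only $M_X/g_X\gtrsim10$ GeV.
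- $\Upsilon$ decays [3, 4] constrain masses around 10 GeV.
- Dijet searches begin at 10 GeV [5, 6].
- Dobrescu and Frugiuele [7] bounded $g_X$ by combining the LEP limit on anomaly-cancelling fermions with perturbativity of their Yukawa couplings. This bound weakens as the number of such fermions grows, and it does not cover a Green–Schwarz completion.

At a few GeV, couplings as large as $0.2$–$0.4$ therefore remain allowed. This paper narrows that window.

The plan is as follows. §2 states the assumptions about anomaly cancellation, §3 derives the low-energy couplings, and §4 compares them with data and with earlier limits. The loop calculation is in two appendices.

### Theoretical summary

At zero momentum, gauge invariance equates the electron coupling of $X$ with that of the Goldstone boson which $X$ absorbs. The anomaly forces this Goldstone boson to couple to electroweak gauge fields, and hence to electrons. The result is an interaction $g_Xa_eX_\mu\bar e\gamma^\mu\gamma_5e$, with

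$$a_e=2.08\times10^{-5}\,\ell ,\qquad \ell\simeq\ln\frac{\Lambda^2}{(134\ {\rm GeV})^2}.\tag{1.1}$$

Although $a_e$ is small, it multiplies the tree-level coupling of $X$ to nucleons and the propagator $1/M_X^2$. Each nucleon's weak charge rises by

$$\delta=5.03\ {\rm GeV}^2\;\ell\;\frac{g_X^2}{M_X^2}.\tag{1.2}$$

Several ingredients are known. The relation between the longitudinal mode and an axion-like particle is used in [2]. Axions acquire electron couplings from their gauge couplings [8], and the electroweak logarithm appears in [9]. Karshenboim, McKeen and Pospelov [10] used two-loop parity violation to constrain a force with tree-level axial couplings to muons. To our knowledge, eq. (1.2) and the bounds that follow from it are new.

### Phenomenological summary

Table 1 gives the bounds, which apply for $1\ {\rm GeV}\lesssim M_X\ll M_W$. They strengthen as the anomaly-cancelling sector becomes heavier, and they do not depend on the number of fields in it.

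| Anomaly-cancelling sector | $\ell$ at least | Small mixing | Any allowed mixing |
|---|---|---|---|
| Fermions of common mass $\ge90$ GeV | 1.52 | 27 GeV | 18 GeV |
| $\Lambda=1$ TeV | 4.02 | 45 GeV | 30 GeV |
| $\Lambda=10$ TeV | 8.62 | 66 GeV | 44 GeV |

**Table 1.** Lower bounds ($2\sigma$) on $M_X/g_X$, under assumptions A and B of §2.2.

## 2 Theoretical setting

We use the metric $(+,-,-,-)$, with $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$ and $P_{L,R}=(1\mp\gamma_5)/2$. The sine and cosine of the weak mixing angle are $s$ and $c$.

### 2.1 Anomaly cancellation

The lagrangian is

$$\mathcal L=\mathcal L_{SM}-\tfrac14X_{\mu\nu}X^{\mu\nu}+\tfrac{\chi}{2}B_{\mu\nu}X^{\mu\nu}+g_XX_\mu J_B^\mu+\tfrac{v_X^2}{2}(\partial_\mu\phi-g_XX_\mu)^2+\mathcal L_{\rm heavy},\tag{2.1}$$

where $J_B^\mu=\frac13\sum_q\bar q\gamma^\mu q$. A gauge transformation acts as $q\to e^{i\omega/3}q$, $g_XX_\mu\to g_XX_\mu+\partial_\mu\omega$ and $\phi\to\phi+\omega$. Up to small corrections, $M_X=g_Xv_X$.

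Counting left-handed minus right-handed fermions, the quarks have the anomalies

$${\rm Tr}\,[B\,T^aT^b]=\mathcal A\,\delta^{ab},\qquad {\rm Tr}\,[B\,Y^2]=-\mathcal A,\qquad \mathcal A=\tfrac32 .\tag{2.2}$$

These are cancelled by $\mathcal L_{\rm heavy}$. At low energies it reduces to the Green–Schwarz term, proportional to $\mathcal A\,\phi\,(g_2^2W\tilde W-g_1^2B\tilde B)/16\pi^2$.

### 2.2 The heavy sector

**Assumption A.** The heavy sector does not break $SU(2)\times U(1)_Y$. It interacts with the Standard Model only through the electroweak gauge fields and $X$.

In particular, there is no tree-level $X$–$Z$ mass mixing, as in [1]. Yukawa couplings of heavy fermions to the Higgs are negligible, as in [6].

Let $\phi$ carry incoming momentum $q$ and emit gauge bosons $(k,\mu)$ and $(q-k,\nu)$. To first order in $q$, the vertices generated by the heavy sector are

$$i\Gamma^{\mu\nu}_{W^aW^b}=-\frac{\mathcal A g_2^2}{16\pi^2}\,\delta^{ab}F_W(K^2)\,t^{\mu\nu},\qquad i\Gamma^{\mu\nu}_{BB}=+\frac{\mathcal A g_1^2}{16\pi^2}\,F_B(K^2)\,t^{\mu\nu},\tag{2.3}$$

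where $K^2=-k^2$ and $t^{\mu\nu}={\rm Tr}[\gamma_5\gamma^\mu\gamma^\nu\not k\not q]$.

This form is general under assumption A. A constant $\phi$ multiplies only a topological term, so the vertex vanishes at $q=0$. At first order in $q$, Bose symmetry allows only $t^{\mu\nu}$ and $q^\mu k^\nu-q^\nu k^\mu$, and gauge invariance excludes the second. The vertices at $K=0$ must cancel (2.2), which fixes

$$F_W(0)=F_B(0)=1 .\tag{2.4}$$

The signs in (2.3) are derived in Appendix A. That appendix also shows that fermions of common mass $m$ give

$$F_W=F_B=F_m(K^2):=\int_0^1du\,\frac{m^2}{m^2+u(1-u)K^2}.\tag{2.5}$$

Our formula for $a_e$ needs only assumption A. For numerical bounds we add a second assumption.

**Assumption B.** The form factors are equal, and are a positive mixture of monopoles:

$$F_W=F_B=F(K^2)=\int d\rho(\mu)\,\frac{\mu^2}{\mu^2+K^2},\qquad \ln\Lambda^2:=\int d\rho(\mu)\,\ln\mu^2 .\tag{2.6}$$

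Here $\rho$ is a probability measure supported on $\mu>M_Z$. The second equation defines $\Lambda$.

Eq. (2.5) has this form, with $\mu^2=m^2/u(1-u)$ and $\Lambda=2.718\,m$. Unequal masses are treated in §3.2.

## 3 Gauge boson properties

### 3.1 The mixed lagrangian

At zero momentum transfer, kinetic mixing can be treated exactly. The shift $A_\mu\to A_\mu+\chi cX_\mu$ removes the photon–$X$ mixing. It changes the current coupled to $g_XX_\mu$ from $J_B$ to $J_B+\kappa J_Q$, where $J_Q$ is the electromagnetic current and

$$\kappa=\chi\,c\,e/g_X .$$

The remaining $Z$–$X$ kinetic matrix multiplies $q^2$ and drops out, while the mass matrix is diagonal. Allowing for induced electron charges $x_{L,R}$, we obtain

$$\mathcal L_{NC}=-\frac{2}{v^2}\,J_Z^2-\frac{1}{2v_X^2}\Big[J_B^\mu+\kappa J_Q^\mu+\bar e\gamma^\mu(x_LP_L+x_RP_R)e\Big]^2 .\tag{3.1}$$

Here $J_Z=J_3-s^2J_Q$, and $v=246.22$ GeV is fixed by $G_F$. Kinetic mixing enters only through $\kappa$ and through an $O(\chi^2)$ shift of $s^2$ relative to the value inferred from $M_Z$ [1]. Both effects multiply the electric charge.

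### 3.2 Physical couplings

*Reduction to the Goldstone boson*

Write the one-particle-irreducible electron vertices as $\bar e\,[\,g_XX_\mu\Gamma^\mu(q)+\phi\,\Gamma_\phi(q)\,]\,e$. The complete theory is anomaly free, and the electron carries no baryon number. Gauge invariance therefore gives $\Gamma_\phi=iq_\mu\Gamma^\mu$. The irreducible vertex $\Gamma^\mu$ contains neither the Goldstone pole nor the photon pole, so

$$i\Gamma_\phi=-\not q\,(x_LP_L+x_RP_R)+O(q^2).\tag{3.2}$$

Thus $x_{L,R}$ can be found from diagrams with an external $\phi$. This is a useful simplification, because $\phi$ attaches only to the heavy sector. The quark triangles that appear with an external $X$ are included automatically.

At fourth order in $g_{1,2}$, the two bosons of (2.3) either attach to the electron line or close into a bosonic loop that mixes $\phi$ with the $Z$. The mixing amplitude has one $\epsilon$ tensor but only one momentum and one index, so it vanishes. The same is true of the diagram in which the $Z$ attaches directly to the heavy sector, whose vertex is tied to (2.3) by gauge invariance. Closing the bosons on a fermion loop costs a further loop.

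*The axial coupling*

Appendix A evaluates the remaining diagram. For $a_e:=(x_R-x_L)/2$ the result is

$$a_e=\frac{3\mathcal A}{(16\pi^2)^2}\int_0^\infty dK^2\,K^2\Big[g_2^4F_W\,\mathcal W-g_1^4F_B\,\mathcal B\Big],\tag{3.3}$$

where, with $z_L=s^2-\frac12$ and $z_R=s^2$,

$$\mathcal W=\frac{1}{2(K^2+M_W^2)^2}+\sum_{h=L,R}\Big(\frac{s^2}{K^2}-\frac{z_h}{K^2+M_Z^2}\Big)^2,\qquad \mathcal B=\sum_{h=L,R}\Big(\frac{c^2}{K^2}+\frac{z_h}{K^2+M_Z^2}\Big)^2 .\tag{3.4}$$

The $1/K^4$ terms cancel at small $K$, by (2.4) and $g_2s=g_1c=e$. The integral is therefore infrared finite and free of hadronic uncertainty.

For equal form factors, expanding the squares gives

$$a_e=\frac{\mathcal A\,\alpha^2}{32\pi^2}\big(w_WI_W+w_{\gamma Z}I_{\gamma Z}+w_ZI_Z\big),\tag{3.5}$$

$$I_{W,Z}=\int_0^\infty\frac{dK^2\,K^2F}{(K^2+M_{W,Z}^2)^2},\qquad I_{\gamma Z}=\int_0^\infty\frac{dK^2\,F}{K^2+M_Z^2}.$$

We use $s^2=0.2312$, $\alpha^{-1}=127.9$, $M_W=80.37$ GeV and $M_Z=91.19$ GeV. The weights are

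$$w_W=\frac3{s^4}=56.12,\qquad w_{\gamma Z}=\frac{6(1-4s^2)}{s^2c^2}=2.54,\qquad w_Z=\frac{3(1-4s^2+8s^4)(c^2-s^2)}{2s^4c^4}=12.83 .$$

All three are positive, so the diagrams cannot cancel one another. Their sum is $w=9/(2s^4)-15/(2c^4)=71.5$. We define $\ell$ in general by

$$a_e=\frac{\mathcal A\,\alpha^2w}{32\pi^2}\,\ell=2.076\times10^{-5}\,\ell .\tag{3.6}$$

Appendix B proves three inequalities.

- Under assumption B,
$$\ell\ \ge\ \ln\frac{\Lambda^2}{(134\ {\rm GeV})^2}.\tag{3.7}$$
Apart from rounding, this becomes an equality when the support of $\rho$ lies far above $M_Z$.

- For fermions of common mass, $\ell$ increases with $m$. The LEP limit $m\ge90$ GeV [7] gives
$$\ell\ge1.52 .\tag{3.8}$$

- The minimal fermion set of [7] contains a doublet of mass $m_D$ and a charged singlet of mass $m_S$. For any number of copies of this set,
$$\ell(m_D,m_S)\ \ge\ \ell(m_D,m_D)-0.355\,\max\{0,\ \ln(m_S^2/m_D^2)\}.\tag{3.9}$$

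*Checks*

The coefficient of $\ln\Lambda^2$ in (3.6) agrees with the known running of axion–electron couplings [9]. Appendix A gives two further checks. One reproduces the flavour-changing vertex of [2], and the other tests the sign against a known QCD correction to $Z$ decay.

## 4 Low-energy constraints

### 4.1 Weak charges

The electron's axial part in $J_Z^\mu$ is $\frac14\bar e\gamma^\mu\gamma_5e$. The vector part for a nucleus $\mathcal N$ is $\frac14Q_W\bar{\mathcal N}\gamma^\mu\mathcal N$. For a nucleus with $Z$ protons and $N$ neutrons, (3.1) therefore contains

$$-\Big[\frac{Q_W}{4v^2}+\frac{a_e\,(Z+N+\kappa Z)}{v_X^2}\Big]\,(\bar e\gamma_\mu\gamma_5e)(\bar{\mathcal N}\gamma^\mu\mathcal N).$$

The nuclear charges here are fixed by current conservation. The measured weak charge is shifted by

$$\Delta Q_W(Z,N)=(Z+N)\,\delta+Z\,(\kappa\,\delta-4\,\Delta s^2),\qquad \delta=\frac{4v^2a_e}{v_X^2}=\frac{5.03\ {\rm GeV}^2}{v_X^2}\,\ell .\tag{4.1}$$

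The term $\Delta s^2$ collects any shift of the low-energy mixing angle, whether from $\chi$ or from vacuum polarization by the heavy sector.

The contact approximation is adequate for $M_X\gtrsim1$ GeV. In cesium it holds above about 100 MeV [11]. At the momentum transfer of the Qweak experiment, $Q^2\simeq0.025\ {\rm GeV}^2$, the propagator correction is below 3%.

### 4.2 Cesium and the proton

We take the measurements [12, 13] and the Standard Model values from the review [14]:

$$Q_W({\rm Cs})=-72.41\pm0.42\quad({\rm SM}:\,-73.26),\qquad Q_W(p)=0.0719\pm0.0045\quad({\rm SM}:\,0.0705).\tag{4.2}$$

Following [1], we quote limits at $2\sigma$.

*Small mixing*

Suppose that $|\kappa|\ll1$ and that $\Delta s^2$ is negligible. This covers mixing of one-loop size, for which $\kappa$ is of order $e^2/16\pi^2$ times a logarithm.

Cesium gives $\delta=(0.85\pm0.42)/133$, and the proton gives $\delta=0.0014\pm0.0045$. Their weighted mean is $\delta=0.00474\pm0.00259$. Hence $\delta<0.0099$, or

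$$\boxed{\ \frac{M_X}{g_X}>22.5\,\sqrt{\ell}\ \ {\rm GeV}\ }\tag{4.3}$$

A shift $|\Delta s^2|=10^{-4}$ would change this bound by about 1%.

*Any mixing*

The terms in (4.1) that involve $\kappa$ and $\Delta s^2$ are proportional to $Z$. They cancel in the combination that isolates the neutron:

$$\delta=\frac{\Delta Q_W({\rm Cs})-55\,\Delta Q_W(p)}{78}=0.0099\pm0.00625 .$$

Hence $\delta<0.0224$, or

$$\boxed{\ \frac{M_X}{g_X}>15.0\,\sqrt{\ell}\ \ {\rm GeV}\ }\tag{4.4}$$

No choice of $\chi$ evades this bound. Mixing also enters the loop itself, but only at relative order $\chi^2$ and $\chi g_X/g_2$. This is negligible given the $W$-mass limit $|\chi|\lesssim0.06$ [1].

Inserting (3.7) and (3.8) into (4.3) and (4.4) gives Table 1. Three comments apply.

- The predicted shift has the same sign as the $2\sigma$ cesium residual in (4.2). That residual therefore weakens our limits.
- Of the three atomic calculations listed in [14], eq. (4.2) uses the one that gives the weakest limit. Rescaling to the amplitude $0.8906(24)$ of [15], from $0.8977(40)$, gives $Q_W({\rm Cs})=-72.99\pm0.33$. The coefficients in (4.3) and (4.4) then become 28.4 and 19.6.
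- If the quarks and the heavy sector couple to a sum $\sum_ng_nX_n$ of massive bosons, only its zero-momentum propagator enters. The bounds then apply with $g_X^2/M_X^2$ replaced by $\sum_ng_n^2/M_n^2$.

### 4.3 Comparison with earlier bounds

*$Z$ decay*

Ref. [2] finds

$$\Gamma(Z\to\gamma X)=\frac{\mathcal A^2g_1^2g_2^2M_Z^3}{384\pi^5v_X^2},$$

which is a branching ratio of $0.32\ {\rm GeV}^2/v_X^2$. The LEP limit used there for hadronic $X$ decays is $3\times10^{-3}$. It gives $v_X>10.3$ GeV.

*Upsilon decay*

Exchange of $X$ adds to the ratio of the dijet and dimuon widths of the $\Upsilon(1S)$ the amount [3]

$$\Delta R_\Upsilon=\tfrac43(y+y^2),\qquad y=\frac{g_X^2}{e^2}\,\frac{m_\Upsilon^2}{M_X^2-m_\Upsilon^2}.$$

The ARGUS limit $\Delta R_\Upsilon<2.1$ [4, 7] requires $y>-1.85$. For $M_X<m_\Upsilon$ this means $g_X<0.42\,(1-M_X^2/m_\Upsilon^2)^{1/2}$.

In this mass range, these are the strongest published limits we know that do not rely on kinetic mixing, invisible decays or Yukawa perturbativity. The exception is a narrow band around each of the $J/\psi$ and $\psi(2S)$ masses [7]. Table 2 compares them with (4.3).

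| $M_X$ | Earlier limit | $m=90$ GeV | $\Lambda=1$ TeV | $\Lambda=10$ TeV | Gain in $\alpha_X$ at 1 TeV |
|---|---|---|---|---|---|
| 2 GeV | 0.19 ($Z\to\gamma X$) | 0.072 | 0.044 | 0.030 | 19 |
| 5 GeV | 0.36 ($\Upsilon$) | 0.18 | 0.11 | 0.076 | 10 |
| 7 GeV | 0.28 ($\Upsilon$) | 0.25 | 0.16 | 0.11 | 3 |

**Table 2.** Upper limits on $g_X$ at small kinetic mixing.

The new bound is stronger than the $\Upsilon$ bound up to $M_X=7.3$, 8.5 and 8.9 GeV in the three cases. We claim no improvement below about 1 GeV or above the $\Upsilon$ mass. Dilepton searches can be stronger when $\chi$ is appreciable, and missing-energy searches are stronger when $X$ decays invisibly.

*Heavy fermions*

For $N_f$ copies of the minimal fermion set, the perturbativity bound of [7] reads $v_X\gtrsim0.71\,m/N_f$ in our normalization. At $m=90$ GeV it is stronger than (4.3) for $N_f=1$ and 2, and weaker for $N_f\ge3$. Ref. [7] identifies large $N_f$ as a loophole in its bound. Eq. (4.3) closes that loophole, since it gives $v_X>27$ GeV for every $N_f$.

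### 4.4 Range of validity

*Higher orders.* Eq. (3.3) is the complete leading-order result under assumption A. The largest omitted terms come from the running of $g_2$, and from three-loop $X$–$Z$ mixing through a top loop. We estimate that each changes $a_e$ by less than 10% for $\Lambda\le10$ TeV, and so changes the bounds by less than 5%. Two-loop terms without the $X$ pole are smaller by $M_X^2/M_W^2$.

*Other completions.* The coefficient of $\ln\Lambda^2$ depends only on (2.4), so it is common to all completions that preserve electroweak symmetry. If assumption A or B fails, as it may in a string vacuum, the constant added to the logarithm is not determined here. Table 1 is then a leading-logarithm estimate. A direct electron coupling or an $X$–$Z$ mass mixing could be tuned to cancel the effect.

*The scale $\Lambda$.* The anomalous effective theory can remain valid up to about $4\pi v_X\,(16\pi^2/3g_2^2)\simeq1.6\times10^3\,v_X$ [2, 16]. All entries in Table 1 lie within this range. If one instead sets $\Lambda=4\pi v_X$, the typical weak-coupling estimate of [1], eq. (4.3) excludes $13\ {\rm GeV}<v_X<34\ {\rm GeV}$.

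*Prospects.* The P2 experiment aims to measure $Q_W(p)$ to $\pm0.0013$ [17]. Agreement with the Standard Model would raise the coefficient in (4.3) to about 44.

## A The two-loop amplitude

### The heavy-sector vertex

Consider a fermion $\Psi$ that is vector-like under the Standard Model, with $X$ charges $X_L$ and $X_R$. Its mass term is $-m\,e^{i\Delta\phi}\,\bar\Psi_L\Psi_R+{\rm h.c.}$, where $\Delta=X_L-X_R$. The Feynman rules are $m\Delta\gamma_5$ for $\phi$ and $ig\gamma^\mu T^a$ for a gauge boson.

Let the outgoing momenta be $k_1=k$ and $k_2=q-k$. The numerator of the triangle is

$${\rm Tr}\big[\gamma_5(\not p-\not k_2+m)\gamma^\nu(\not p+m)\gamma^\mu(\not p+\not k_1+m)\big]=-m\,t^{\mu\nu}.$$

The terms containing $p$ cancel because the trace of $\gamma_5$ with four gamma matrices is totally antisymmetric. Since $t^{\mu\nu}$ is already linear in $q$, we may set $q=0$ in the denominators:

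$$\int\frac{d^4p}{(2\pi)^4}\,\frac{1}{(p^2-m^2)\,[(p+k)^2-m^2]^2}=-\frac{i\,F_m(K^2)}{32\pi^2m^2}.$$

The loop sign, vertices and propagators supply the factor $(-1)\,m\Delta\,(ig)^2\,i^3$. The crossed diagram gives an equal contribution, so

$$i\Gamma^{\mu\nu}_{ab}=\frac{g^2\,\Delta\,{\rm tr}(T^aT^b)}{16\pi^2}\,F_m(K^2)\,t^{\mu\nu}.\tag{A.1}$$

Cancelling (2.2) requires $\sum\Delta\,{\rm tr}(T^aT^b)=-\mathcal A\delta^{ab}$ and $\sum\Delta\,{\rm tr}\,Y^2=+\mathcal A$. This gives (2.3) and (2.5). Any other sector that cancels the same anomaly has the same vertices at $K=0$.

### The electron line

First take gauge bosons of common mass $M$, with a vertex of the $SU(2)$ form in (2.3). Let them couple to a massless fermion with projector $P$ and Casimir $C$, whose incoming momentum we set to zero. The vertex is transverse on both legs, so the gauge-dependent parts of the propagators drop out. Then

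$$i\Gamma_\phi=C\int\frac{d^4k}{(2\pi)^4}\,(ig\gamma_\nu)\frac{i\not k}{k^2}(ig\gamma_\mu)P\,\Big(\frac{-i}{k^2-M^2}\Big)^2\Big(-\frac{\mathcal Ag^2}{16\pi^2}\Big)F\,t^{\mu\nu}.$$

Angular averaging replaces $k^\rho k^\sigma$ by $k^2g^{\rho\sigma}/4$. We then use

$$\gamma_\nu\gamma_\rho\gamma_\mu\,{\rm Tr}[\gamma_5\gamma^\mu\gamma^\nu\gamma^\rho\not q]=-24\not q\gamma_5 .$$

To verify this, take $\not q=\gamma^3$. There are six equal terms, each equal to $\gamma^0\gamma^1\gamma^2(-4i)=-4\gamma^3\gamma_5$.

Wick rotation gives

$$\int\frac{d^4k}{(2\pi)^4}\frac{F}{(k^2-M^2)^2}=\frac{iI}{16\pi^2},\qquad I=\int_0^\infty\frac{dK^2K^2F}{(K^2+M^2)^2}.$$

Hence $i\Gamma_\phi=-6\mathcal Ag^4C\,I\,\not q\gamma_5P/(16\pi^2)^2$. Comparison with (3.2) gives

$$x_{L,R}=\mp\,\frac{6\mathcal A\,g^4\,C\,I}{(16\pi^2)^2}.\tag{A.2}$$

In the broken theory, the factor $g^2C/(K^2+M^2)^2$ is replaced as follows.

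- The $W^\pm$ pair contributes $g_2^2/[2(K^2+M_W^2)^2]$, for $e_L$ only.
- A $W^3$ leg propagates as a photon or a $Z$. For a fermion of charge $Q$ and $z=T_3-s^2Q$, each leg contributes $g_2\,[\,s^2Q/K^2+z/(K^2+M_Z^2)\,]$.
- Each $B$ leg similarly contributes $g_1\,[\,c^2Q/K^2-z/(K^2+M_Z^2)\,]$. The $BB$ vertex has the opposite overall sign, by (2.3).

Setting $Q=-1$ and forming $(x_R-x_L)/2$ gives (3.3) and (3.4).

### Two checks

*Flavour violation.* For an external down-type quark, give the internal quark of the $W^\pm$ diagram a mass $m_t$, and set $F=1$. This changes $I$ by $-h(m_t^2/M_W^2)$, with $h$ defined in (B.1) below. With $C=\frac12$, eq. (A.2) gives a vertex of magnitude $3\mathcal Ag_2^4g_X\,h/(16\pi^2)^2$ times CKM factors. This is the result of [2].

*The sign.* Apply (A.2) to QCD, with the $Z$ in place of $X$. The $b$ quark is then the anomalous light fermion and the top quark is the heavy sector. We have $C=\frac43$, $\mathcal A=\frac12(X_L-X_R)_b$ and $I\simeq\ln(m_t^2/M_Z^2)$.

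Every light quark's axial charge shifts by $-\frac12(\alpha_s/\pi)^2I$ times that of the $b$. The hadronic width therefore changes by $(\alpha_s/\pi)^2\ln(M_Z^2/m_t^2)$ times the axial width of one flavour. This agrees in sign and size with the singlet logarithm of [18].

## B Bounds on the integrals

For a monopole of mass $\mu$, put $r=\mu^2/M^2$, where $M$ is $M_W$ or $M_Z$ as appropriate. Then $I_{W,Z}=h(r)$ and $I_{\gamma Z}=h_1(r)$, with

$$h(r)=\frac{r\,(r\ln r-r+1)}{(r-1)^2},\qquad h_1(r)=\frac{r\ln r}{r-1}.\tag{B.1}$$

*Proof of (3.7).* For $r>1$ we have $h_1(r)\ge\ln r$. Using $\ln r\ge(r-1)/r$, we also have

$$h(r)-(\ln r-1)=\frac{(2r-1)\ln r-(r-1)}{(r-1)^2}\ge0 .$$

Both differences vanish as $r\to\infty$. Averaging over $\rho$ gives

$$w\,\ell\ \ge\ w\ln\frac{\Lambda^2}{M_W^2}-w_W-w_Z-(w_{\gamma Z}+w_Z)\ln\frac{M_Z^2}{M_W^2}=w\Big(\ln\frac{\Lambda^2}{M_W^2}-1.019\Big).$$

This implies (3.7), because $M_W\exp(1.019/2)=133.8$ GeV.

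*Proof of (3.8).* The function $F_m$ increases with $m$, and the kernels in (3.5) are positive, so $\ell$ increases with $m$. The integrand of (2.5) is convex in $u(1-u)$, whose mean is $1/6$. Jensen's inequality gives $F_m\ge6m^2/(6m^2+K^2)$.

At $m=90$ GeV this monopole has $r_W=7.524$ and $r_Z=5.845$. Eq. (B.1) then gives $I_W\ge1.530$, $I_Z\ge1.363$ and $I_{\gamma Z}\ge2.129$. Their weighted mean exceeds 1.52.

*Proof of (3.9).* The doublet has $Y=-\frac12$ and $\Delta=-3/N_f$. The singlet has $Y=-1$ and $\Delta=3/N_f$. Eq. (A.1) gives $F_W=F_{m_D}$ and $F_B=2F_{m_S}-F_{m_D}$, so

$$\ell(m_D,m_S)-\ell(m_D,m_D)=-\frac{12}{c^4w}\int_0^\infty dK^2\,K^2\,\mathcal B\,(F_{m_S}-F_{m_D}).$$

This is non-negative if $m_S\le m_D$.

For $m_S>m_D$, note that $K^4\mathcal B$ is convex in the variable $K^2/(K^2+M_Z^2)\in[0,1]$. Its endpoint values are $2c^4<\frac54$ and $\frac54$, so $K^4\mathcal B\le\frac54$. Frullani's formula gives

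$$\int_0^\infty\frac{dK^2}{K^2}\,(F_{m_S}-F_{m_D})=\ln\frac{m_S^2}{m_D^2}.$$

Since $15/(c^4w)=0.355$, eq. (3.9) follows.
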